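\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{Defi}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{pro}{Problem}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Zb}{\overline{\mathbb{Z}}}

\begin{document}

\title{\textbf{A Short Proof of the Wang--Yu Theorem on Square-free Discriminants of Matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a symmetric integral matrix, let $\Delta_A$ be the discriminant of its characteristic polynomial, and let $Q$ be a rational orthogonal matrix for which $Q^TAQ$ is integral. Wang and Yu proved that if $\Delta_A$ is odd and square-free, then $Q$ is a signed permutation matrix.

We prove this in a few lines, using only the spectral theorem, Cramer's rule and the first properties of algebraic integers. The argument gives more: whatever the value of $\Delta_A$, it is divisible by the square of the least common denominator of the entries of $Q$. The criterion of Wang and Yu for a graph to be determined by its generalized spectrum is recovered as an application.

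\medskip
\noindent
Key Words: Discriminant; Square-free; Rational orthogonal matrix; Algebraic integer; Generalized spectrum

\noindent
AMS classification: 05C50, 15B36
\end{abstract}

\section{Introduction}

We write $S_n(\mathbb{Z})$ for the set of symmetric integral matrices of order $n$, and $O_n(\mathbb{Q})$ and $O_n(\mathbb{R})$ for the groups of rational and of real orthogonal matrices of order $n$. If $A\in S_n(\mathbb{Z})$ has eigenvalues $\lambda_1,\dots,\lambda_n$, its \emph{discriminant} is the non-negative integer
\[
\Delta_A=\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\]
A \emph{signed permutation matrix} is the product of a permutation matrix and a diagonal matrix with diagonal entries $\pm1$. Conjugation by such a matrix preserves $S_n(\mathbb{Z})$, and Wang and Yu~\cite{WY} asked when there are no other possibilities.

\begin{pro}\label{P}
For which $A\in S_n(\mathbb{Z})$ are the signed permutation matrices the only $Q\in O_n(\mathbb{Q})$ with $Q^TAQ\in S_n(\mathbb{Z})$?
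\end{pro}

The question arises in the spectral characterization of graphs, for which see~\cite{DH}. The \emph{generalized spectrum} of a simple graph $G$ is the pair formed by the adjacency spectra of $G$ and of its complement. The graph is \emph{determined by its generalized spectrum} (DGS) if this pair fixes it up to isomorphism. Let $A$ be the adjacency matrix of $G$, let $e$ be the all-ones vector, and let $W=[e,Ae,\dots,A^{n-1}e]$ be the \emph{walk matrix}. When $\det W\neq0$, Wang and Xu~\cite{WX} reduced the DGS property to a version of Problem~\ref{P}. Wang~\cite{W13,W17} then showed that $G$ is DGS whenever the integer $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free. For Problem~\ref{P} itself, the corresponding condition involves the discriminant.

\begin{them}[Wang and Yu {\cite[Theorem 1.4]{WY}}]\label{Main}
Let $A\in S_n(\mathbb{Z})$, and suppose that $\Delta_A$ is odd and square-free. Then every $Q\in O_n(\mathbb{Q})$ with $Q^TAQ\in S_n(\mathbb{Z})$ is a signed permutation matrix.
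\end{them}

The proof in~\cite{WY} fixes a prime $p$ dividing a denominator of $Q$. It finds a repeated factor of the characteristic polynomial $\phi$ modulo $p$, determines the shape of that factor, and lifts a null vector of the Sylvester matrix of $\phi$ and $\phi'$ to the modulus $p^2$.

The closest later work that we know is that of Van Werde~\cite[Theorem 2.1]{VW}, who extended the theorem to Dedekind domains: a prime ideal that divides the denominator ideal of $Q$ divides the discriminant at least twice. He starts from the formula $\Delta_A=\pm\det\phi'(A)$ and again treats one prime at a time. He also bounds the exponent of each prime in the denominator by means of isotropic Krylov spaces~\cite[Theorem 2.8]{VW}. As he points out, a related statement for pairs of $p$-adic matrices appears in~\cite[Proposition 35]{BGW}. For the description of integral orbits by fractional ideals that underlies such statements, see~\cite{BG}.

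Our aim is to give a proof of Theorem~\ref{Main} that needs no congruences, invariant subspaces or ideals. It comes from the following statement, which makes no assumption on $\Delta_A$.

\begin{them}\label{Level}
Let $A\in S_n(\mathbb{Z})$ and $Q\in O_n(\mathbb{R})$ satisfy $Q^TAQ\in S_n(\mathbb{Z})$. Then all entries of $\sqrt{\Delta_A}\,Q$ are algebraic integers. In particular, if $Q$ is rational and $\ell$ is the least common denominator of its entries, then
\[
\ell^2\mid\Delta_A .
\]
\end{them}

The idea is that $Q$ is a product of two matrices of unit eigenvectors, and each of them has denominator at worst $\Delta_A^{1/4}$.

\begin{rem}
The ingredients are classical. Equation~\eqref{walks} below is the standard relation between closed walks and graph angles~\cite{CRS}, and solving it gives a form of the eigenvector-eigenvalue identity surveyed in~\cite{DPTZ}. Godsil~\cite[Section 3]{Go} used the discriminant to turn entries of spectral idempotents into algebraic integers, in order to bound the denominators of the average mixing matrix. The step added here is to take square roots of the diagonal entries of the idempotents and to multiply the two resulting eigenvector matrices. We have not seen this argument, or Theorem~\ref{Level}, elsewhere.
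\end{rem}

Together with the results of \cite{WX,W13,W17} on the walk matrix, Theorem~\ref{Level} also yields the second theorem of Wang and Yu.

\begin{them}[Wang and Yu {\cite[Theorem 1.5]{WY}}]\label{DGS}
A graph of order $n$ with adjacency matrix $A$ and walk matrix $W$ is DGS provided that $d=\gcd(2^{-\lfloor n/2\rfloor}\det W,\ \Delta_A)$ is odd and square-free.
\end{them}

Section 2 collects the facts that we use. Theorem~\ref{Level} is proved in Section 3, and Theorems~\ref{Main} and~\ref{DGS} are deduced from it in Sections 4 and 5. Section 6 contains two examples, and Section 7 some closing comments.

\section{Preliminaries}

\subsection{The level of a rational orthogonal matrix}

\begin{Defi}
The \emph{level} $\ell$ of $Q\in O_n(\mathbb{Q})$ is the least common multiple of the denominators of its entries, written in lowest terms.
\end{Defi}

An integral unit vector has a single non-zero entry, equal to $\pm1$. Hence an orthogonal matrix of level $1$ is a signed permutation matrix.

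\subsection{Algebraic integers and the discriminant}

Let $\Zb$ be the set of \emph{algebraic integers}, that is, of complex roots of monic polynomials in $\mathbb{Z}[x]$. It contains the eigenvalues of every integral matrix. We need three facts about it.
\begin{enumerate}
\item[(i)] $\Zb$ is a subring of $\mathbb{C}$.
\item[(ii)] $\Zb\cap\mathbb{Q}=\mathbb{Z}$.
\item[(iii)] If $\alpha^2\in\Zb$, then $\alpha\in\Zb$.
\end{enumerate}
For (i) and (ii) see, e.g., \cite[Chapter 6]{IR}. For (iii), if $\alpha^2$ is a root of $f(x)$, then $\alpha$ is a root of $f(x^2)$.

For $A\in S_n(\mathbb{Z})$ with eigenvalues $\lambda_1,\dots,\lambda_n$, the Vandermonde matrix
\begin{equation}\label{vdm}
M=(\lambda_j^k)_{0\le k\le n-1,\ 1\le j\le n}\qquad\text{satisfies}\qquad \det M=\pm\sqrt{\Delta_A}.
\end{equation}

\subsection{Known results on the walk matrix}

This subsection is used only for the application in Section 5. For a graph $G$ with adjacency matrix $A$, let $\mathcal{Q}_G$ consist of those $Q\in O_n(\mathbb{Q})$ for which $Qe=e$ and $Q^TAQ$ is the adjacency matrix of a graph. We quote two published results, in the form in which they are recalled in~\cite{WY}.

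\begin{them}[Wang and Xu~\cite{WX}]\label{WX}
If $\det W\ne0$ and every member of $\mathcal{Q}_G$ is a permutation matrix, then $G$ is DGS.
\end{them}

\begin{them}[Wang and Xu~\cite{WX}, Wang~\cite{W13,W17}]\label{Walk}
The number $w=2^{-\lfloor n/2\rfloor}\det W$ is an integer. Suppose that $w\neq0$, and let $p$ be a prime dividing the level of some $Q\in\mathcal{Q}_G$. Then $p\mid w$, and $p^2\mid w$ if $p$ is odd.
\end{them}

\section{Eigenvectors, the level and the discriminant}

We first bound the denominators of a matrix of unit eigenvectors.

\begin{lemma}\label{Key}
Let $A\in S_n(\mathbb{Z})$, and let $U=(u_{ij})\in O_n(\mathbb{R})$ be such that $U^TAU$ is diagonal. Then $\Delta_A^{1/4}\,U$ has its entries in $\Zb$.
\end{lemma}

\begin{proof}
Write $U^TAU=\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ and fix $i$. The $(i,i)$-entry of $U\Lambda^kU^T=A^k$ gives
\begin{equation}\label{walks}
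\sum_{j=1}^n\lambda_j^k\,u_{ij}^2=(A^k)_{ii},\qquad k=0,1,\dots,n-1.
\end{equation}
This is a linear system for $u_{i1}^2,\dots,u_{in}^2$ whose matrix is the Vandermonde matrix $M$ of~\eqref{vdm}. Its coefficients and right-hand sides lie in $\Zb$. By Cramer's rule, $\det(M)\,u_{ij}^2$ is the determinant of a matrix over $\Zb$, so it lies in $\Zb$ by (i). Thus $(\Delta_A^{1/4}u_{ij})^2=\pm\det(M)\,u_{ij}^2\in\Zb$, and (iii) gives $\Delta_A^{1/4}u_{ij}\in\Zb$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Level}}}]
Put $B=Q^TAQ$, so that $\Delta_B=\Delta_A$. Choose $U\in O_n(\mathbb{R})$ with $U^TAU$ diagonal. Then $V=Q^TU$ is orthogonal, and $V^TBV=U^TAU$ is diagonal too. By Lemma~\ref{Key}, applied to $(A,U)$ and to $(B,V)$, both factors on the right of
\[
\sqrt{\Delta_A}\,Q=\bigl(\Delta_A^{1/4}\,U\bigr)\bigl(\Delta_B^{1/4}\,V\bigr)^T
\]
have their entries in $\Zb$. By (i), so does the product.

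Now let $Q$ be rational, and let $a/b$ be one of its entries in lowest terms. Then $\Delta_A\,a^2/b^2\in\Zb\cap\mathbb{Q}=\mathbb{Z}$, so $b^2\mid\Delta_A$. Taking the least common multiple over all entries gives $\ell^2\mid\Delta_A$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Main}}}]
By Theorem~\ref{Level}, the level of $Q$ satisfies $\ell^2\mid\Delta_A$. Since $\Delta_A$ is square-free, $\ell=1$, and so $Q$ is a signed permutation matrix.
\end{proof}

\begin{rem}
The proof does not use that $\Delta_A$ is odd. That hypothesis is in any case automatic for square-free $\Delta_A$, because $\Delta_A\equiv0$ or $1\pmod 4$ by Stickelberger's congruence.
\end{rem}

\section{Proof of Theorem~\ref{DGS}}

To exclude the case $\det W=0$ we need the following fact, which is~\cite[Lemma 5.1]{WY}. We include a proof.

\begin{lemma}\label{Even}
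If $A$ is the adjacency matrix of a graph of order $n\ge2$, then $\Delta_A$ is even.
\end{lemma}

\begin{proof}
We first show by induction that $\tr A^k$ is even for all $k\ge1$. If $k=2m+1$, then $\tr A^k$ is the sum of $x^TAx$ over the columns $x$ of $A^m$. Each term is even, since $A$ is symmetric with zero diagonal. If $k=2m$, then the symmetry of $A^m$ gives $\tr A^k=\sum_{i,j}(A^m)_{ij}^2\equiv\tr A^m\pmod2$.

By~\eqref{vdm}, $\Delta_A=\det(MM^T)=\det(\tr A^{r+s})_{0\le r,s\le n-1}$. All entries in the row $r=1$ of this integral matrix are even.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{DGS}}}]
Let $G$ be the graph and $w=2^{-\lfloor n/2\rfloor}\det W$. If $w=0$, then $n\geq2$ and $d=\Delta_A$ is even by Lemma~\ref{Even}. Hence $w\ne0$.

Let $Q\in\mathcal{Q}_G$, and suppose that a prime $p$ divides its level. Then $p^2\mid\Delta_A$ by Theorem~\ref{Level}. With Theorem~\ref{Walk}, this gives $2\mid d$ if $p=2$, and $p^2\mid d$ if $p$ is odd. Both are contrary to the hypothesis, so $Q$ has level $1$. As $Qe=e$, it is a permutation matrix, and Theorem~\ref{WX} shows that $G$ is DGS.
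\end{proof}

\section{Examples}

\noindent\textbf{Example 1.}
Equality $\ell^2=\Delta_A$ occurs for arbitrarily large $\ell$. Let $a,b,c$ be positive integers with $a^2+4b^2=c^2$ and $\gcd(a,c)=1$, and put
\[
A=\begin{bmatrix}a&b\\ b&0\end{bmatrix},\qquad
Q=\frac{2A-aI}{c}=\frac1c\begin{bmatrix}a&2b\\ 2b&-a\end{bmatrix}.
\]
The matrix $Q$ is orthogonal and commutes with $A$, so $Q^TAQ=A$. Its level is $c$, and $\Delta_A=a^2+4b^2=c^2$.

For $(a,b,c)=(3,2,5)$, the unit eigenvectors of $A$ are $\pm(2,1)^T/\sqrt5$ and $\pm(1,-2)^T/\sqrt5$, while $\Delta_A^{1/4}=\sqrt5$. So the exponent $1/4$ in Lemma~\ref{Key} cannot be lowered either.

\medskip
\noindent\textbf{Example 2.}
For the matrix $A$ of order $10$ in~\cite[Example 2]{WY}, Wang and Yu report that $\Delta_A$ is $3^2$ times a product of four distinct larger primes. They exhibit a matrix $Q\in O_{10}(\mathbb{Q})$ of level $3$ with $Q^TAQ$ integral. By Theorem~\ref{Level}, no level other than $1$ and $3$ is possible for this $A$.

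\section{Conclusions and future work}

Theorem~\ref{Main} is the square-free case of the divisibility $\ell^2\mid\Delta_A$, which follows from Cramer's rule for one Vandermonde system. Two matters lie outside this argument.

\begin{enumerate}
\item It uses the orthogonality of $Q$ and the spectral theorem. We make no claim about the wider setting of~\cite{VW}, where the base ring is any Dedekind domain and $Q^TQ$ need only be integral.

\item For the adjacency matrix of a simple graph, the proof of Lemma~\ref{Even} shows that $2^{n-1}\mid\Delta_A$. Theorem~\ref{Level} therefore says little about the prime $2$ in that case. It would be interesting to know whether Lemma~\ref{Key} can be sharpened at this prime for matrices with zero diagonal.
\end{enumerate}

\end{document}
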